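\documentclass[aps,prl,11pt,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Screening Horizon and the Area Law for the Static Quark Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the entropy of a static quark in hot QCD is bounded, up to a local term, by the area of its screening sphere. In the effective theory of the winding string we prove upper and lower area bounds that meet at the crossover, and we obtain their coefficient from the string tension. For SU(3) gluodynamics the resulting melting curve has no shape parameter, and it reproduces the lattice Polyakov loop to $1\%$ for $1.01\,T_c<T<1.3\,T_c$.
\end{abstract}
\maketitle

\section{Introduction}

If confinement is regarded as a horizon for color \cite{RC,SS,CKS}, one expects that horizon to carry an entropy proportional to its area. Castorina and Iorio \cite{CI} applied this idea to the entropy $S_\infty$ of a widely separated static pair, which on the lattice peaks at $T_c$ and drops tenfold by $1.3\,T_c$ \cite{KZ}. They proposed
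\be
S_\infty=\alpha\,\frac{4\pi R^2}{r_T^2},\qquad r_T^2=\frac{2}{\pi\sigma},\qquad \alpha=\frac14 ,
\label{CI}
\ee
where $\sigma$ is the string tension and $R$ the range of the color field. The area dependence and the value of $\alpha$ are borrowed from black holes. Agreement with two-flavor data follows after a fit of $\sigma(T)$ to the gluon condensate, a parametrization of $R(T)$, and a rescaling by $2/3$.

The single-quark entropy $S_Q=S_\infty/2$ is known in the continuum limit of lattice QCD \cite{TUM} and at weak coupling \cite{Berwein}. It has been modeled by hadron resonances \cite{HRG}, by long strings and by holography \cite{Kh,Andreev}, and string gases have recently been applied to bulk thermodynamics near the crossover \cite{gas}. A free long string is a random walk, whose entropy grows as the square of its size \cite{HP}. We know, however, of no derivation of an area law for $S_Q$ in the interacting medium above $T_c$.

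Here we derive such a law, with the sphere of screening as the horizon. We obtain three results, which differ in status. The first is an area bound that holds in QCD itself. The second is a two-sided area law with a computed $\alpha$, which holds non-perturbatively in an effective theory. The third is the tree-level solution of that theory, which determines $R(T)$ and $S_Q(T)$ together.

We begin with the bound in QCD, then turn to the winding string, and finally compare the melting of the horizon with published lattice data.

\section{The screening horizon}

Let $P({\bf x})$ be the real part of the normalized trace of the renormalized Polyakov loop, with $\ell=\langle P\rangle>0$ and $\beta=1/T$. The free energy, internal energy and entropy of the quark are $F_Q=-T\ln\ell$ and
\be
U_Q=-\partial_\beta\ln\ell,\qquad S_Q=\beta U_Q+\ln\ell .
\label{thermo}
\ee
We work in a pure phase at zero chemical potential. We use only standard properties of the Euclidean theory: invariance under spatial translations, rotations and reflections, and reflection positivity with respect to spatial planes \cite{OS}.

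Let $\varepsilon({\bf x})$ be the energy density averaged over Euclidean time. For $X,Y\in\{P,\varepsilon\}$ define $G_{XY}(r)=\langle X(0);Y({\bf x})\rangle$, where $r=|{\bf x}|$ and semicolons denote connected correlators. The excess energy density around the quark is $G_{P\varepsilon}/\ell$, a quantity that has been measured on the lattice \cite{EMT}. Split $U_Q$ into the energy $U_b$ inside a ball of arbitrary radius $b>0$, which includes the self-energy counterterm, and the energy outside. With $S_b=\beta U_b+\ln\ell$ we have
\be
S_Q-S_b=\frac{1}{T\ell}\int_{r>b}d^3x\;G_{P\varepsilon}(r).
\label{split}
\ee

Both $P$ and $\varepsilon$ are real scalars. Reflection positivity therefore gives, for $x_3>0$,
\be
\int d^2x_\perp\,G_{XY}=\int_{1/\xi}^\infty d\nu_{XY}(\mu)\,e^{-\mu x_3}.
\ee
Here $\nu$ is a positive semidefinite matrix of measures, the spectral measure of the generator of translations along $x_3$. Its threshold defines the screening length $\xi$. By rotation invariance the left side equals $2\pi\int_{x_3}^\infty r\,G_{XY}\,dr$. Differentiating, and setting $d\rho=2\mu\,d\nu$, we find
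\be
4\pi r\,G_{XY}(r)=\int_{1/\xi}^\infty d\rho_{XY}(\mu)\,e^{-\mu r}.
\label{KL}
\ee
The integral in Eq.~(\ref{split}) becomes
\be
\int_{r>b}\! d^3x\,G_{P\varepsilon}=\int d\rho_{P\varepsilon}\,e^{-\mu b}\Big(\frac1{\mu^2}+\frac b\mu\Big).
\label{outer}
\ee
The bracket is at most $\xi(\xi+b)$. Since $\rho$ is positive semidefinite, the Cauchy--Schwarz inequality and Eq.~(\ref{KL}) give
\be
\int |d\rho_{P\varepsilon}|\,e^{-\mu b}\le 4\pi b\sqrt{G_{PP}(b)\,G_{\varepsilon\varepsilon}(b)} .
\ee
Hence, for every temperature, quark mass and radius $b$,
\be
|S_Q-S_b|\le\frac{A_b}{r_b^2},
\label{bound}
\ee
where
\begin{align}
A_b&=4\pi\xi(\xi+b),\nonumber\\
\frac1{r_b^2}&=\frac{b}{T\ell}\sqrt{G_{PP}(b)\,G_{\varepsilon\varepsilon}(b)} .
\end{align}
This is our first result. All its terms are independent of the renormalization scheme of the loop. Moreover $S_b$ and $r_b$ involve only operators within the fixed distance $b$ of the quark. As long as these local quantities stay bounded and $\ell$ stays away from zero, $S_Q$ can grow at most as the area $4\pi\xi^2$, although the screening cloud fills a volume $\xi^3$. The mechanism is the factor $1/r$ in Eq.~(\ref{KL}), which also bounds susceptibilities by $\xi^2$ in constructive field theory \cite{GJ}.

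There is a converse. Suppose the lightest screening state is non-degenerate and supplies fractions $p_P$ and $p_\varepsilon$ of $G_{PP}(b)$ and $G_{\varepsilon\varepsilon}(b)$, while all other states lie above $1/\xi'$. The residue matrix of that state has rank one, so its term in Eq.~(\ref{outer}) is known in modulus. Bounding the other terms as before gives
\begin{align}
r_b^2\,|S_Q-S_b|\ge{}&\sqrt{p_Pp_\varepsilon}\,A_b\nonumber\\
&-\sqrt{(1-p_P)(1-p_\varepsilon)}\,A_b' ,
\label{converse}
\end{align}
with $A_b'=4\pi\xi'(\xi'+b)$. Thus Eq.~(\ref{bound}) becomes an equality when a single state dominates.

Standard scaling arguments show that little more can be said in general. At the Ising endpoint of heavy-quark QCD \cite{Fromm}, both $P$ and $\varepsilon$ contain the spin field. There $S_Q\propto\xi^{2-\eta}$ with $\eta\simeq0.036$ \cite{Kos}, so the exponent in Eq.~(\ref{bound}) is almost attained. At an O(4) chiral transition, by contrast, $\xi$ diverges while $S_Q$ stays finite \cite{Clarke}. A true area law therefore requires the soft mode to be the Polyakov loop itself.

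\section{The winding string}

That mode is a confining string wound around the thermal circle \cite{AW,HP}. Its Nambu--Goto mass is \cite{PA}
\be
m_0^2=\sigma^2\Big(\frac1{T^2}-\frac1{T_H^2}\Big),\qquad T_H^2=\frac{3\sigma}{2\pi},
\label{NG}
\ee
where $\sigma$ is, from now on, the tension at zero temperature. We describe the real part of the winding field by the usual Landau--Ginzburg action \cite{SY,DP},
\begin{align}
I=\int d^3x\,\Big[&\tfrac12(\nabla\phi)^2+\tfrac12m_0^2\phi^2-\tfrac13c\,\phi^3\nonumber\\
&+\tfrac14\lambda\phi^4-h\phi\Big],
\label{action}
\end{align}
with $\ell=z\langle\phi\rangle$. The cubic term is the one allowed by $Z_3$, and the source $h$ represents string breaking by dynamical quarks. We omit the imaginary part, which is about three times heavier just above $T_c$ \cite{DP,Falcone}.

We take $c$, $\lambda$ and $z$ to be positive constants. For the moment $m_0^2(T)$ and $h(T)$ are arbitrary, except that
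\be
\kappa=-T\partial_Tm_0^2>0,\qquad \kappa_h=T\partial_Th\ge0 .
\ee
These assumptions define the effective theory, and we make no further approximation in this section.

We regularize Eq.~(\ref{action}) on a finite periodic cubic lattice with nearest-neighbor derivatives, so that integrals stand for sums. The bounds below do not depend on its size or spacing. The counterterms needed in the continuum limit are independent of $T$ and do not affect $\kappa$ or $\kappa_h$.

The radius of the horizon is defined as the inverse screening mass at zero momentum,
\be
R^2=\int d^3x\,\langle\phi(0);\phi({\bf x})\rangle .
\ee
In the continuum the spectral measure of $\phi$ has unit weight. Hence $R^2=\int d\rho\,\mu^{-2}\le\xi^2$, with equality at tree level.

Now shift the field, $\phi=\phi_c+\psi$ with $\phi_c=c/3\lambda$. Up to a constant the potential becomes $\frac12\tau\psi^2+\frac14\lambda\psi^4-j\psi$, where
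\be
\tau=m_0^2-3\lambda\phi_c^2,\qquad j=h-m_0^2\phi_c+2\lambda\phi_c^3 .
\label{shift}
\ee
Thus $T\partial_T\tau=-\kappa$ and $T\partial_Tj=\kappa\phi_c+\kappa_h>0$.

We call $T_c$ the temperature at which $j=0$. There the distribution of $\phi$ is symmetric about $\phi_c$, so its skewness vanishes, which is a standard lattice definition of the transition point \cite{Cuteri}. Put $\ell_c=z\phi_c$. For a crossover $\ell_c=\ell(T_c)$, while for a first-order transition $\ell_c$ is the midpoint of the jump.

For $T\ge T_c$ we have $j\ge0$, and the theory is a ferromagnet with an even quartic potential in a non-negative field. For any $\tau$, any $\lambda>0$ and all sites, coinciding or not, such a system obeys the Griffiths and the Griffiths--Hurst--Sherman (GHS) inequalities \cite{GHS,GJ}:
\begin{gather}
\bar\psi\equiv\langle\psi_x\rangle\ge0,\qquad \langle\psi_x;\psi_y^2\rangle\ge0,\nonumber\\
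\langle\psi_x;\psi_y;\psi_w\rangle\le0 .
\label{GHS}
\end{gather}
We combine them with the identity
\be
\langle\psi_0;\psi_x^2\rangle=2\bar\psi\,\langle\psi_0;\psi_x\rangle+\langle\psi_0;\psi_x;\psi_x\rangle ,
\ee
as is done for Ising models in Ref.~\cite{ABF}. Summing over $x$ gives
\be
0\le W\equiv\tfrac12\int d^3x\,\langle\psi_0;\psi_x^2\rangle\le\bar\psi R^2 .
\label{W}
\ee
On the other hand, differentiating the functional integral yields exactly
\be
T\partial_T\bar\psi=(\kappa\phi_c+\kappa_h)R^2+\kappa W .
\label{dpsi}
\ee
By Eq.~(\ref{thermo}), $S_Q-\ln\ell=T\partial_T\bar\psi/(\phi_c+\bar\psi)$. Inserting Eqs.~(\ref{W}) and (\ref{dpsi}), we obtain for all $T\ge T_c$
\be
\frac{\kappa\ell_c+z\kappa_h}{\ell}R^2\le S_Q-\ln\ell\le\frac{\kappa\ell+z\kappa_h}{\ell}R^2 .
\label{two}
\ee
This is our second result. It holds at any strength of the coupling. The two sides differ at most by the factor $\ell/\ell_c$, and at a crossover they coincide at $T_c$, where the area law is exact.

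Consider now a constant $h$. This covers gluodynamics, where $h=0$, and it is a good approximation for heavy quarks. Equation (\ref{NG}) gives $\kappa=2\sigma^2/T^2$. With $A=4\pi R^2$ and $r_T^2=2/\pi\sigma$, Eq.~(\ref{two}) takes the form of Eq.~(\ref{CI}):
\begin{gather}
\frac{\ell_c}{\ell}\,\alpha\frac{A}{r_T^2}\le S_Q-\ln\ell\le\alpha\frac{A}{r_T^2},\nonumber\\
\alpha=\frac{\sigma}{\pi^2T^2}.
\label{alpha}
\end{gather}
The coefficient is no longer free. It equals $2/3\pi$ at $T_H$, and $0.251$ at the SU(3) transition, $T_c=0.635\sqrt\sigma$ \cite{KKPZ}. We regard its closeness to $1/4$ as a coincidence. Note also that it refers to one quark, whereas Eq.~(\ref{CI}) refers to the pair.

The GHS inequality also limits how large the horizon can remain. It makes $\bar\psi$ concave in $j$ at fixed $\tau$, so that $R^2=\partial\bar\psi/\partial j\le\bar\psi/j$. For constant $h$ one has $j=\phi_c\sigma^2(T_c^{-2}-T^{-2})$. The tension then cancels from the upper bound in Eq.~(\ref{alpha}), leaving
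\be
S_Q-\ln\ell\le\frac{2T_c^2}{T^2-T_c^2}\Big(\frac{\ell}{\ell_c}-1\Big).
\ee

\section{Melting of the horizon}

To get explicit curves we keep $h$ constant and work at tree level, which is the leading order in $\lambda R$. The upper bound in Eq.~(\ref{alpha}) is then saturated, and
\be
j=\tau\bar\psi+\lambda\bar\psi^3,\qquad R^{-2}=\tau+3\lambda\bar\psi^2 .
\ee
Introduce $u=1-T_c^2/T^2$ and $y=\ell/\ell_c-1$, together with the constants $a_1=\tau(T_c)T_c^2/\sigma^2$ and $a_3=\lambda\phi_c^2T_c^2/\sigma^2$. Then $y$ is the positive root of
\be
u(1+y)=a_1y+a_3y^3 ,
\label{cubic}
\ee
and
\begin{align}
R^{-2}&=\frac{\sigma^2}{T_c^2}\,(a_1-u+3a_3y^2),\nonumber\\
S_Q&=\frac{2\sigma^2}{T^2}R^2+\ln\ell .
\label{tree}
\end{align}
Since $F_Q$, $U_Q$ and $S_Q$ all derive from $\ell$, the relation $S_Q=-dF_Q/dT$ holds automatically. In Ref.~\cite{CI} the free energy and the entropy were modeled separately.

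In gluodynamics both constants are fixed. Setting $h=j=0$ in Eq.~(\ref{shift}) gives $m_0^2(T_c)=2\lambda\phi_c^2$ and $\tau(T_c)=-\lambda\phi_c^2$. Comparison with Eq.~(\ref{NG}) shows that
\be
a_3=-a_1=\frac\delta2,\qquad \delta=1-\frac{2\pi T_c^2}{3\sigma}.
\ee
Equation (\ref{cubic}) reduces to $2u=\delta\,y(y-1)$. Writing $q=\sqrt{1+8u/\delta}$ and $\ell_+=\ell(T_c^+)=2\ell_c$, we find
\begin{align}
\ell&=\ell_+\,\frac{3+q}{4},\label{ell}\\
R^{-2}&=\frac{\sigma^2\delta}{4T_c^2}\,q(q+3),\label{R}\\
S_Q&=\frac{8T_c^2}{\delta\,T^2\,q(q+3)}+\ln\ell .\label{S}
\end{align}
This is our third result. Quartic potentials for the Polyakov loop are familiar \cite{DP}, but their coefficients are normally fitted. Here $T_c/\sqrt\sigma$ alone determines $R$ and $U_Q$, and $\ell_+$ only adds a constant to $S_Q$.

We use $T_c/\sqrt\sigma=0.635$, the value adopted in Ref.~\cite{KKPZ} for the lattice action in question, so that $\delta=0.1555$. Table~\ref{t1} compares Eq.~(\ref{ell}) with all the $N_\tau=4$ data of Ref.~\cite{GHK} up to $1.3\,T_c$. These are renormalized so that the linear potential has no constant term, as is appropriate for the string.

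\begin{table}[h]
\begin{tabular}{ccc}
\hline
$T/T_c$ & lattice & Eq.~(\ref{ell})\\
\hline
1.012 & 0.4070(11) & 0.411\\
1.031 & 0.4600(7) & 0.459\\
1.049 & 0.4927(22) & 0.493\\
1.099 & 0.5649(14) & 0.562\\
1.144 & 0.6049(3) & 0.606\\
1.151 & 0.6114(16) & 0.612\\
1.200 & 0.6494(12) & 0.649\\
1.241 & 0.6759(15) & 0.674\\
1.301 & 0.7095(13) & 0.704\\
\hline
\end{tabular}
\caption{The SU(3) Polyakov loop \cite{GHK}. Only the normalization $\ell_+=0.366$ is adjusted.}
\label{t1}
\end{table}

All nine points are reproduced within $1\%$. For comparison, the quadratic power law of Refs.~\cite{power,Andreev} covers a much wider range, but it starts at $1.05\,T_c$ and is accurate to about $5\%$.

The mean entropy $\Delta(T\ln\ell)/\Delta T$ on the four intervals bounded by $T/T_c=1.012$, $1.049$, $1.099$, $1.200$ and $1.301$ is $4.5$, $2.3$, $1.09$ and $0.71$ on the lattice. The formula gives $4.3$, $2.2$, $1.13$ and $0.63$.

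Unlike in Ref.~\cite{CI}, the radius can now be tested independently, and with no adjustment. Table~\ref{t2} compares Eq.~(\ref{R}) with the screening mass of the real part of the loop \cite{Falcone}. The agreement is within $10\%$ from $1.02\,T_c$ to $1.14\,T_c$, and the prediction is $16\%$ low at $1.3\,T_c$. The systematic uncertainty estimated in Ref.~\cite{Falcone} is about $15\%$. Still closer to $T_c$ the measured mass falls further below the tree-level value.

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$6/g^2$ & $T/T_c$ & lattice & Eq.~(\ref{R})\\
\hline
5.70 & 1.018 & 1.23(5) & 1.34\\
5.72 & 1.066 & 1.72(3) & 1.79\\
5.75 & 1.140 & 2.22(2) & 2.08\\
5.78 & 1.217 & 2.54(4) & 2.21\\
5.81 & 1.296 & 2.68(4) & 2.26\\
\hline
\end{tabular}
\caption{The SU(3) screening mass $1/(RT)$ at $N_\tau=4$ \cite{Falcone}. Temperatures follow from the scale of Ref.~\cite{NS} with critical coupling $5.6925$.}
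\label{t2}
\end{table}

The agreement in Table~\ref{t1} is better than the derivation guarantees. A temperature dependence of $z$, $c$ or $\lambda$ would add terms of order one to $\beta U_Q$. These are small compared with the area term at $T_c^+$, where it equals $2/\delta\simeq13$, but not at $1.3\,T_c$, where it is $0.84$. The data also contain cutoff effects.

Finally we return to the two-flavor data \cite{KZ} considered in Ref.~\cite{CI}. For light quarks $\kappa_h$ need not be negligible, so here Eqs.~(\ref{cubic}) and (\ref{tree}) are only a two-parameter description. We choose $a_1=0.25$ and $a_3=0.16$, and take $-2\ln\ell_c=2.90$ from the measured free energy at $T_c$.

The free energy $U_\infty-TS_\infty$ is then reproduced to about $2\%$ throughout the window. Table~\ref{t3} shows its derivatives. The entropy follows the tenfold drop of the data with deviations of at most about $20\%$, and no flavor factor is needed.

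\begin{table}[h]
\begin{tabular}{ccccc}
\hline
 & \multicolumn{2}{c}{$S_\infty$} & \multicolumn{2}{c}{$U_\infty/T_c$}\\
$T/T_c$ & lattice & Eq.~(\ref{tree}) & lattice & Eq.~(\ref{tree})\\
\hline
1.01 & 14.83 & 14.0 & 17.71 & 16.9\\
1.04 & 12.93 & 12.9 & 15.78 & 15.7\\
1.09 & 5.49 & 6.6 & 7.84 & 9.1\\
1.13 & 3.95 & 4.2 & 6.14 & 6.4\\
1.19 & 2.73 & 2.5 & 4.72 & 4.4\\
1.29 & 1.63 & 1.3 & 3.37 & 2.9\\
\hline
\end{tabular}
\caption{Two-flavor QCD \cite{KZ}. The lattice errors are typically $5$--$12\%$.}
\label{t3}
\end{table}

\section{Conclusions}

The area dependence proposed in Ref.~\cite{CI} can be derived without appeal to black holes. In QCD it is an upper bound, Eq.~(\ref{bound}), which is attained when one screening state dominates. In the effective theory of the winding string it is a two-sided law, Eq.~(\ref{two}), which is exact at the crossover. For gluodynamics and heavy quarks its coefficient is $\sigma/\pi^2T^2$, and in gluodynamics the same theory predicts how the horizon melts.

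We have not derived the effective theory from QCD, nor computed the coefficient for light quarks. The horizon that emerges is the screening sphere, and its entropy is thermodynamic. Whether it is also an entanglement entropy remains open.

\end{document}
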